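\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage[utf8]{inputenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pD}{{}^pD}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[]{The middle cohomology of the non-properness set of a polynomial map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
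By a theorem of Jelonek, the non-properness set $S_f$ of a generically finite polynomial map $f:\C^n\to\C^m$ is covered by polynomial curves. In the plane this property characterizes such sets. We show that for every $n\ge3$ it does not, because there is a second general restriction: every class in $H^{n-1}(S_f;\Z)$ vanishes on the smooth locus of $S_f$. For example, the complex sphere $x_1^2+\dots+x_n^2=1$ is covered by lines, but it is not the non-properness set of any map of $\C^n$.

This allows us to solve the realization problem in two cases. For $n\geq 3$, a hypersurface of $\C^n$ with smooth part at infinity is a non-properness set if and only if it is a cone. A smooth connected surface is the non-properness set of a map of a three-dimensional cylinder if and only if it is a line bundle over an affine curve. On the other hand, every $\C$-uniruled variety of dimension $n-1$ is a component of the non-properness set of some map of $\C^n$.

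As an application we show that a smooth connected non-properness set of a Keller map of $\C^3$ would have to be a knotted plane.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an irreducible complex affine variety of dimension $n$, and let $f:X\to\C^m$ be a polynomial map with finite general fiber.

\begin{definition}
The \emph{non-properness set} $S_f$ consists of all limits $\lim f(x_k)\in\C^m$, where $(x_k)$ is a sequence in $X$ that leaves every compact set.
\end{definition}

Jelonek began the study of this set in \cite{jel93}, with a view to the Jacobian Conjecture; see \cite{survey} for a survey. The basic fact about its geometry is the following.

\begin{theorem}[Jelonek \cite{jel93,jel99,jel10}]\label{jelonek}
The set $S_f$ is empty or an algebraic set of pure dimension $n-1$. If $X$ is $\C$-uniruled, that is, covered by polynomial curves, then so is $S_f$.
\end{theorem}

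Jelonek and Laso\'n \cite{jl} made this quantitative: for a map of $\C^n$ of degree $d$ one can take curves of degree at most $d-1$. In the plane nothing more can be said about the set $S_f$ alone, since every finite union of polynomial curves in $\C^2$ is a non-properness set \cite{jel01}. This raises the realization problem: \emph{is every $\C$-uniruled hypersurface of $\C^n$ the non-properness set of a polynomial map $\C^n\to\C^n$?} To our knowledge, uniruledness was the only known restriction on $S_f$ that holds for all polynomial maps of $\C^n$, whatever their degree.

Our main result gives a negative answer for all $n\ge3$. A polynomial curve can be recognized in two ways: it is an image of $\C$, and its normalization has no first cohomology. Theorem \ref{jelonek} extends the first description to higher dimensions. We show that the second one also extends, and that it gives a new condition (Theorem \ref{main} and Corollary \ref{vanish}):
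\smallskip
\newline
\emph{Let $f:\C^n\to\C^m$ be generically finite. Then the restriction map
$$H^{n-1}(S_f;\Z)\to H^{n-1}(\Reg S_f;\Z)$$
is zero. In particular, if $S_f$ is smooth, then $H^{n-1}(S_f;\Z)=0$.}
\smallskip

The same holds for maps of any cylinder $W\times\C$. A smooth affine variety of dimension $n-1$ can have cohomology up to degree $n-1$. So a smooth non-properness set lacks the last possible group, and in general it lacks no other (Example \ref{sharp}).

Suppose that $f$ extends to a finite map on a smooth affine variety $Y\supset\C^n$, and that the boundary $D=Y\setminus\C^n$ is smooth. Then $H^{n-1}(D;\Z)=0$ by the Gysin sequence and the Andreotti--Frankel theorem. In general $Y$ is singular, $f$ contracts divisors, and the boundary is ramified over $S_f$. We deal with all of this at once, by applying Artin's vanishing theorem on the target.

Next we use the new condition to classify non-properness sets. The first classification holds in every dimension (Theorem \ref{cones}):
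\smallskip
\newline
\emph{Let $n\ge3$, and let $S\subset\C^n$ be a hypersurface whose leading form defines a smooth projective hypersurface. Then $S$ is the non-properness set of a generically finite map $\C^n\to\C^n$ if and only if $S$ is a cone.}
\smallskip

The second one concerns the first dimension beyond the plane (Theorems \ref{surf} and \ref{rational}):
\smallskip
\newline
\emph{A smooth connected surface $S\subset\C^m$, $m\ge3$, is the non-properness set of a map of a three-dimensional cylinder if and only if it is a line bundle over an affine curve. If $S$ is rational, then it is the non-properness set of a map of $\C^3$ if and only if $S\cong(\C\setminus A)\times\C$ with $A$ finite.}
\smallskip

The new condition is a property of the whole set $S_f$. For a single component, Theorem \ref{jelonek} does have a converse (Theorem \ref{components}). We do not obtain a characterization of all non-properness sets; the first case left open is described in Remark \ref{open}.

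The last section contains an application to Keller maps of $\C^3$, that is, to maps with non-zero constant Jacobian.

\section{Preliminaries}\label{sec2}

Varieties are complex and carry the Euclidean topology. Homology and cohomology have integer coefficients unless stated otherwise, and $H^{BM}_*$ is Borel--Moore homology. A \emph{cylinder} is a product $W\times\C$ with $W$ irreducible and affine. An irreducible affine variety $S$ is $\C$-uniruled if and only if there is a dominant map $W\times\C\to S$ with $\dim W=\dim S-1$ (see \cite[Section 2]{jl}). A reducible variety is $\C$-uniruled if all its components are.

We start with three observations, which follow directly from the definition of $S_f$.
\begin{enumerate}
\item[(S1)] If $X$ is a dense Zariski open subset of $Y$, and $g:Y\to\C^m$ is a proper map extending $f$, then $S_f=g(Y\setminus X)$.
\item[(S2)] If $g:\C^m\to\C^{m'}$ is finite, then $S_{g\circ f}=g(S_f)$.
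\item[(S3)] The set $S_f$ does not change when $X$ is replaced by its normalization.
\end{enumerate}
If $X\subset\C^N$ is normal, then a normal variety $Y$ as in (S1) exists. One takes the normalization of the closure of the graph of $f$ in $\p^N\times\C^m$.

The next lemma is a known consequence of Noether normalization (compare \cite{kw}). We include the proof for completeness.

\begin{lemma}\label{extend}
Let $Y$ be an affine variety with $\dim Y\le m$, and let $D\subset Y$ be a closed subvariety. Then every finite map $\phi:D\to\C^m$ extends to a finite map $Y\to\C^m$.
\end{lemma}

\begin{proof}
Let $\tilde\phi$ be any polynomial extension of $\phi$, and let $y_1,\dots,y_N$ generate $\C[Y]$. Since $\phi$ is finite, there are polynomials $P_i(z,T)$, monic in $T$, such that $u_i=P_i(\tilde\phi,y_i)$ vanishes on $D$. The map $(\tilde\phi,u):Y\to\C^{m+N}$ is finite and equals $(\phi,0)$ on $D$.

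If $N>0$, then its image lies in a hypersurface $\{P=0\}$. Denote the last coordinate by $w$ and the others by $z_i$. For suitable exponents $e_i\geq1$ the polynomial $P(z_1+w^{e_1},z_2+w^{e_2},\dots,w)$ has a non-zero constant leading coefficient in $w$. Hence the map $(z,w)\mapsto(z_i-w^{e_i})_i$ is finite on $\{P=0\}$. It is the identity on $\{w=0\}$. Composing with it lowers $N$ by one, and we finish by induction.
\end{proof}

We work in the bounded derived category of algebraically constructible sheaves of abelian groups. The dualizing complex of $V$ is $\omega_V$, so that $H^{-k}(V,\omega_V)=H^{BM}_k(V)$. We use three facts about the middle perverse $t$-structure. All of them are valid with integer coefficients; see \cite[Sections 2.1 and 4.1]{bbd} and \cite[Chapter 6]{sch}.
\begin{enumerate}
\item[(P1)] A complex $K$ belongs to $\pD^{\le r}$ if and only if $\dim\Supp\HH^k(K)\le r-k$ for all $k$. The perverse truncations commute with restriction to Zariski open sets.
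\item[(P2)] If a perverse sheaf $P$ is supported on a closed subvariety $T$, then $\HH^k(P)=0$ for $k<-\dim T$.
\item[(P3)] (Artin's vanishing theorem.) If $f$ is a morphism of affine varieties, then $Rf_*$ maps $\pD^{\le r}$ to $\pD^{\le r}$. In particular, if $V$ is affine and $K\in\pD^{\le r}$, then $H^k(V,K)=0$ for $k>r$.
\end{enumerate}
By (P3), an affine variety has no cohomology in degrees above its dimension. Hence $H^n(X)=0$ for every cylinder $X$ of dimension $n$.

\section{The vanishing theorem}\label{sec3}

An irreducible variety $Z$ of dimension $n-1$ has a fundamental class $[Z]\in H^{BM}_{2n-2}(Z)$. Cap product with it maps $H^{n-1}(Z)$ to $H^{BM}_{n-1}(Z)$.

\begin{theorem}\label{main}
Let $X$ be an irreducible normal affine variety of dimension $n$, let $f:X\to\C^m$ be generically finite, and put $S=S_f$. There is a homomorphism
$$\partial:H^n(X)\to H^{BM}_{n-1}(S)$$
with the following property. For every irreducible variety $Z$ of dimension $n-1$, every finite morphism $\nu:Z\to S$ and every $\alpha\in H^{n-1}(Z)$, the class $\nu_*(\alpha\cap[Z])$ lies in the image of $\partial$.
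\end{theorem}

\begin{proof}
We may assume that $S\neq\emptyset$. Complexes on $S$ are regarded as complexes on $\C^m$. Put
$$K=Rf_*\Z_X[n],\qquad \Omega=\omega_S[1-n].$$
Then $H^0(\C^m,K)=H^n(X)$ and $H^0(\C^m,\Omega)=H^{BM}_{n-1}(S)$. By (P1) and (P3) we have $K\in\pD^{\le0}$.

\smallskip
\emph{Step 1. The boundary morphism.}
Choose a normal variety $Y\supset X$ and a proper map $g:Y\to\C^m$ as in (S1). Put $D=Y\setminus X$, so that $g(D)=S$. Let $j:X\to Y$ and $i:D\to Y$ be the inclusions. We have the localization triangle
$$i_*\omega_D\to\omega_Y\to Rj_*\omega_X\to i_*\omega_D[1].$$
Its last arrow, composed with the fundamental class $\Z_X\to\omega_X[-2n]$, gives a morphism
\begin{equation}\label{res}
Rj_*\Z_X[n]\to i_*\omega_D[1-n].
\end{equation}
Apply $Rg_*$ and compose with the trace morphism $Rg_*i_*\omega_D\to\omega_S$ of the proper map $g|_D$. We obtain a morphism $\rho:K\to\Omega$. Let $\partial$ be the map that $\rho$ induces on $H^0$.

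\smallskip
\emph{Step 2. The morphism $\rho$ is generically surjective.}
The closed set $g^{-1}(S)$ is not all of $Y$, so its dimension is at most $n-1$. Every component of $S$ has dimension $n-1$ and is dominated by a component of $D$. Moreover, $Y$ is smooth in codimension one. Hence there is a closed subvariety $T\subset S$ with $\dim T\le n-2$ such that, for every $s\in S\setminus T$:
\begin{enumerate}
\item $S$ is smooth at $s$ and the fiber $g^{-1}(s)$ is finite;
\item there is a point $y\in D\cap g^{-1}(s)$ at which $Y$ is smooth, $D$ is a smooth divisor, and $g|_D:D\to S$ is a local biholomorphism.
\end{enumerate}
For such $s$, the stalk $\Omega_s$ is the group $\Z$ placed in degree $1-n$. By proper base change, $K_s$ is the direct sum of the stalks of $Rj_*\Z_X[n]$ at the points of $g^{-1}(s)$.

Consider the summand at $y$. Near $y$ the pair $(Y,D)$ is a polydisc with a coordinate hyperplane. So in degree $1-n$ the morphism \eqref{res} is the residue isomorphism $(R^1j_*\Z)_y\to\Z$. The trace is also an isomorphism on this summand, by (2). Therefore
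\begin{equation}\label{onto}
\HH^k(K)\to\HH^k(\Omega)\quad\text{is surjective on $\C^m\setminus T$, for every $k$.}
\end{equation}

\smallskip
\emph{Step 3. The cone of $\rho$.}
Complete $\rho$ to a triangle $K\to\Omega\to E\to K[1]$. By \eqref{onto}, on $\C^m\setminus T$ the sheaf $\HH^k(E)$ embeds into $\HH^{k+1}(K)$. The support of the latter has dimension at most $-k-1$. Thus the restriction of $E$ to $\C^m\setminus T$ belongs to $\pD^{\le-1}$. It follows that the perverse sheaf $P={}^p\HH^0(E)$ is supported on $T$. By (P2),
\begin{equation}\label{low}
\HH^k(P)=0\quad\text{for }k\le 1-n.
\end{equation}

\smallskip
\emph{Step 4. Conclusion.}
Put $A=\nu_*\Z_Z[n-1]$. Since $\nu$ is finite, $H^0(\C^m,A)=H^{n-1}(Z)$. The fundamental class of $Z$ and the trace of $\nu$ give a morphism
$$A\to\nu_*\omega_Z[1-n]\to\Omega,$$
which induces $\alpha\mapsto\nu_*(\alpha\cap[Z])$ on $H^0$. Let $\beta:A\to E$ be its composition with $\Omega\to E$.

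The complex $A$ is a single sheaf placed in degree $1-n$, and its support has dimension $n-1$. So $A\in\pD^{\le0}$, and $\beta$ factors through ${}^p\tau_{\le0}E$. By \eqref{low}, every morphism $A\to P$ is zero. The triangle
$${}^p\tau_{\le-1}E\to{}^p\tau_{\le0}E\to P\to{}^p\tau_{\le-1}E[1]$$
now shows that $\beta$ factors through ${}^p\tau_{\le-1}E$. By (P3) we have
$$H^0(\C^m,{}^p\tau_{\le-1}E)=0.$$
Hence $\nu_*(\alpha\cap[Z])$ maps to zero in $H^0(\C^m,E)$, and so it comes from $H^0(\C^m,K)=H^n(X)$.
\end{proof}

\begin{corollary}\label{vanish}
Let $X$ be a cylinder of dimension $n$, for instance $X=\C^n$, and let $f:X\to\C^m$ be generically finite. Then the restriction map
$$H^{n-1}(S_f)\to H^{n-1}(\Reg S_f)$$
is zero. If $S_f$ is smooth, then $H^{n-1}(S_f)=0$; equivalently, $H_{n-1}(S_f)=0$ and $H_{n-2}(S_f)$ is torsion-free.
\end{corollary}

\begin{proof}
By (S3) we may assume that $X$ is normal. Let $\alpha\in H^{n-1}(S_f)$. Since $H^n(X)=0$, Theorem \ref{main} applied to each component of $S_f$ gives $\alpha\cap[S_f]=0$. Restrict this equality to the open subset $\Reg S_f$. There, cap product with the fundamental class is the Poincar\'e duality isomorphism, so $\alpha|_{\Reg S_f}=0$. The last equivalence is the universal coefficient theorem.
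\end{proof}

The same argument gives a bound for other sources.

\begin{corollary}\label{quot}
Let $X$ be an irreducible normal affine variety of dimension $n$, and let $f:X\to\C^m$ be generically finite. If $S_f$ is smooth, then $H^{n-1}(S_f)$ is a quotient of $H^n(X)$.
\end{corollary}

\begin{example}\label{sphere}
For $n\ge3$, the sphere $\{x_1^2+\dots+x_n^2=1\}\subset\C^n$ is covered by affine lines. It retracts onto the real sphere of dimension $n-1$. Hence it is not the non-properness set of any generically finite map $\C^n\to\C^n$. So the converse of Theorem \ref{jelonek} fails for every $n\ge3$, already for hypersurfaces covered by curves of degree one.

In the same way, $SL_r(\C)\subset\C^{r^2}$, $r\geq2$, is not the non-properness set of a map of $\C^{r^2}$. Indeed, it retracts onto the closed orientable manifold $SU(r)$ of dimension $r^2-1$.
\end{example}

\begin{example}\label{sharp}
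Let $V=\{h=0\}\subset\C^{n-1}$ be a hypersurface. The map
$$\sigma_h:\C^{n-1}\times\C\ni(x,y)\mapsto(x,h(x)y)\in\C^n$$
has non-properness set $V\times\C$. For $V=\{x_1\cdots x_{n-1}=1\}$ this set is smooth and has non-zero cohomology in every degree from $0$ to $n-2$. So Corollary \ref{vanish} does not extend to any lower degree.

Corollary \ref{quot} is also sharp. If $S\subset\C^m$ is smooth, irreducible and of dimension $n-1$, then the inclusion $S\times\C^*\to\C^{m+1}$ has non-properness set $S\times\{0\}$, and $H^n(S\times\C^*)=H^{n-1}(S)$.
\end{example}

\begin{remark}
For $X=\C^2$, Theorem \ref{main} recovers Theorem \ref{jelonek}. Let $Z$ be the normalization of a component of $S_f$. Removing finitely many points from a curve is injective on $H_1^{BM}$, so $\nu_*:H^{BM}_1(Z)\to H^{BM}_1(S_f)$ is injective. Hence $H^1(Z)=0$, that is, $Z\cong\C$.
\end{remark}

\section{The hypersurface case}\label{sec4}

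Let $S=\{h=0\}\subset\C^n$, where $h$ has degree $d\ge1$ and leading form $h_d$. We say that $S$ is \emph{smooth at infinity} if the gradient of $h_d$ vanishes nowhere on $\C^n\setminus\{0\}$. The set $S$ itself may be singular. It is a \emph{cone} if $h$ becomes homogeneous after a translation.

A general hypersurface of degree $d<n$ is smooth at infinity and is covered by lines (see \cite[Section 2]{jl}). For $d\geq2$, the next theorem excludes it.

\begin{theorem}\label{cones}
Let $n\ge3$, and let $S\subset\C^n$ be a hypersurface which is smooth at infinity. Then $S=S_f$ for some generically finite map $f:\C^n\to\C^n$ if and only if $S$ is a cone.
\end{theorem}

\begin{proof}
First let $h$ be homogeneous, and put $f(x)=h(x)x$. Then $h\circ f=h^{d+1}$. If $h(y)\ne0$, then the preimages of $y$ are the points $y/c$ with $c^{d+1}=h(y)$. These stay bounded when $y$ tends to a point outside $S$. They tend to infinity when $y$ tends to a point of $S\setminus\{0\}$. Hence $S_f=S$.

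Now assume that $S$ is not a cone; in particular $d\geq2$. If $d=2$, then $S$ is affinely equivalent to the sphere of Example \ref{sphere}. So let $d\ge3$. By Corollary \ref{vanish}, it is enough to show that the map
\begin{equation}\label{hom}
H_{n-1}(\Reg S;\Q)\to H_{n-1}(S;\Q)
\end{equation}
is not zero.

Let $V=\{\bar h=0\}\subset\p^n$ be the closure of $S$. It is irreducible, and it is smooth along the hyperplane at infinity $H_\infty$ and transversal to it. Hence $\Sigma=\Sing V$ is a finite subset of $\C^n$. Let $\mathcal U$ be the set of hyperplanes that miss $\Sigma$ and are transversal to $V$. It is Zariski open and contains $H_\infty$. The sections $V_H=V\cap H$, $H\in\mathcal U$, form a smooth projective family.

\smallskip
\emph{Step 1. A general tangent hyperplane $H_0$ misses $\Sigma$, and $V\cap H_0$ has exactly one singular point, which is an ordinary double point.}

Suppose that the tangent hyperplane at every point of $\Reg V$ meets $\Sigma$. As $V$ is irreducible, one point $p\in\Sigma$ lies in all these hyperplanes. Then the form $\sum p_i\,\partial\bar h/\partial x_i$ vanishes on $V$. Its degree is $d-1$, so it is zero. Thus $V$ is a cone with vertex $p\in\C^n$, contrary to our assumption. So a general tangent hyperplane $H_0$ misses $\Sigma$.

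The fiber over $H_0$ of the Gauss map $\gamma$ is then a projective subset of $\Reg V$. Since $\gamma^*\mathcal O(1)=\mathcal O(d-1)$ is ample, this fiber is finite. Hence $\gamma$ is generically finite. By the biduality theorem \cite[Chapter 1]{gkz}, it is birational onto the dual hypersurface. So a general $H_0$ is tangent at a single point, where $d\gamma$ is injective. Injectivity of $d\gamma$ means that the second fundamental form is non-degenerate, that is, the point is an ordinary double point of $V\cap H_0$.

\smallskip
\emph{Step 2. The monodromy action of $\pi_1(\mathcal U)$ on $H_{n-2}(V_H;\Q)$ is not trivial.}

Take a general pencil through $H_0$, and a small loop around $H_0$ in this pencil. By the Picard--Lefschetz formula, the loop acts by $x\mapsto x\pm\langle x,\delta\rangle\delta$. Here $\delta$ is the vanishing cycle of a one-nodal hypersurface of degree $d$ in $\p^{n-1}$.

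In the family of all hypersurfaces of degree $d$ in $\p^{n-1}$, the vanishing cycles are conjugate up to sign and span the primitive homology \cite{lam}. The dimension of the latter is
$$\frac{(d-1)^n+(-1)^n(d-1)}{d}>0.$$
Hence $\delta\ne0$. By Poincar\'e duality $\langle x,\delta\rangle\neq0$ for some $x$, so the loop acts non-trivially.

\smallskip
\emph{Step 3. Conclusion.}
For $H\in\mathcal U$ the section $V_H$ has a tubular neighborhood in $\Reg V$. Excision and the Thom isomorphism give
$$H_n(V,V\setminus V_H;\Q)\cong H_{n-2}(V_H;\Q).$$
The resulting maps $H_n(V;\Q)\to H_{n-2}(V_H;\Q)$ are locally constant in $H$. So their images consist of monodromy invariant classes, and by Step 2 they are not surjective. For $H=H_\infty$ we have the exact sequence
$$H_n(V;\Q)\to H_{n-2}(V_{H_\infty};\Q)\xrightarrow{\ \tau\ }H_{n-1}(S;\Q),$$
and therefore $\tau\ne0$. The map $\tau$ sends a cycle to the circle bundle over it in the boundary of the tubular neighborhood. This boundary lies in $\Reg S$. Hence $\tau$ factors through \eqref{hom}, which is therefore not zero.
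\end{proof}

\section{The surface case}\label{sec5}

We recall the structure of smooth connected $\C$-uniruled affine surfaces, due to Fujita, Miyanishi and Sugie (see \cite[Chapter 3]{miy}). Such a surface $S$ has logarithmic Kodaira dimension $-\infty$. It admits a surjective morphism $\pi:S\to B$ onto a smooth curve, affine or complete, with the following properties. Over a dense open set $B^\circ\subset B$ it is the projection $B^\circ\times\C\to B^\circ$. Every fiber is supported on a disjoint union of curves isomorphic to $\C$.

\begin{lemma}\label{bundle}
Let $S$ be a smooth connected $\C$-uniruled affine surface with $H^2(S)=0$. Then $S$ is the total space of a line bundle over a smooth affine curve.
\end{lemma}

\begin{proof}
For $b\in B\setminus B^\circ$, let $r_b$ be the number of components of $\pi^{-1}(b)$, and let $m_{b,1},\dots,m_{b,r_b}$ be their multiplicities. Let $\ell_b\in H_1(B^\circ)$ be the class of a small loop around $b$.

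The group $H_1(S)$ is the quotient of $H_1(\pi^{-1}(B^\circ))=H_1(B^\circ)$ by the meridians of the removed curves. Thus
\begin{equation}\label{h1}
H_1(S)=H_1(B^\circ)/\langle m_{b,i}\,\ell_b\rangle.
\end{equation}
In particular $b_1(S)=b_1(B)$. Additivity of the Euler characteristic gives
$$\chi(S)=\chi(B)+\sum_b(r_b-1).$$
Since $S$ is affine, it follows that
$$b_2(S)=b_2(B)+\sum_b(r_b-1).$$
As $b_2(S)=0$, the curve $B$ is affine and all $r_b$ equal $1$.

Because $B$ is affine, the classes $\ell_b$ form part of a basis of $H_1(B^\circ)$. So by \eqref{h1} the torsion subgroup of $H_1(S)$ is $\bigoplus_b\Z/m_{b,1}$. This group is zero, since $H^2(S)=0$. Hence every fiber of $\pi$ is reduced and isomorphic to $\C$.

By \cite{km}, such a morphism is a Zariski locally trivial bundle with fiber $\C$. It is therefore a torsor under a line bundle on $B$. Since $B$ is affine, this torsor is trivial.
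\end{proof}

\begin{theorem}\label{surf}
Let $m\ge3$.
\begin{enumerate}
\item If $X$ is a cylinder of dimension three, $f:X\to\C^m$ is generically finite, and $S_f$ is smooth, then every connected component of $S_f$ is the total space of a line bundle over a smooth affine curve.
\item Conversely, let $S\subset\C^m$ be a closed surface isomorphic to the total space of a line bundle over a smooth connected affine curve. Then $S=S_f$ for a generically finite map $f$ of a smooth cylinder of dimension three.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem \ref{jelonek}, Corollary \ref{vanish} and Lemma \ref{bundle}.

For (2), let $L\to B$ be the line bundle. Let $Y=L\times_BL$, and let $D\subset Y$ be the divisor on which the first coordinate vanishes. Then $D\cong L\cong S$. By Lemma \ref{extend}, the closed embedding $D\cong S\subset\C^m$ extends to a finite map $g:Y\to\C^m$.

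Let $L^\times$ be the complement of the zero section in $L$. It is a smooth affine surface, and the pull-back of $L$ to it is trivial. So
$$X=Y\setminus D=L^\times\times_BL\cong L^\times\times\C$$
is a cylinder. By (S1), the map $f=g|_X$ has $S_f=g(D)=S$.
\end{proof}

For the source $\C^n$ we use the following sufficient condition.

\begin{proposition}\label{cyl}
Let $V\subset\C^{n-1}$ be a hypersurface, let $m\ge n$, and let $\phi:V\times\C\to\C^m$ be a finite map. Then $\phi(V\times\C)=S_f$ for a generically finite map $f:\C^n\to\C^m$.
\end{proposition}

\begin{proof}
By Lemma \ref{extend}, $\phi$ extends to a finite map $g:\C^n\to\C^m$. Take $f=g\circ\sigma_h$, with $\sigma_h$ as in Example \ref{sharp}, and apply (S2).
\end{proof}

\begin{theorem}\label{rational}
Let $m\geq3$, and let $S\subset\C^m$ be a smooth connected closed rational surface. The following conditions are equivalent:
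\begin{enumerate}
\item $S=S_f$ for a generically finite map $f:\C^3\to\C^m$,
\item $S$ is $\C$-uniruled and $H^2(S)=0$,
\item $S\cong(\C\setminus A)\times\C$ for a finite set $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{jelonek} and Corollary \ref{vanish} give $(1)\Rightarrow(2)$.

Assume (2). By Lemma \ref{bundle}, $S$ is a line bundle over a smooth affine curve. This curve is rational, so it equals $\C\setminus A$. Every line bundle on it is trivial, which gives (3).

Finally, $\C\setminus A$ is isomorphic to the plane curve $\{y\prod_{a\in A}(x-a)=1\}$. So $(3)\Rightarrow(1)$ follows from Proposition \ref{cyl}.
\end{proof}

\begin{example}\label{torsion}
The surface $\{x+x^2y=z^2\}\subset\C^3$ is smooth and has the rational homology of a point. The function $x$ fibers it by polynomial curves, with a double fiber over $0$. By \eqref{h1} its first homology group is $\Z/2$. So it is not the non-properness set of a map of $\C^3$. Here the integer coefficients in Corollary \ref{vanish} are essential.
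\end{example}

\begin{remark}\label{open}
By Proposition \ref{cyl}, the trivial line bundle over any smooth curve which embeds as a closed curve in $\C^2$ occurs for the source $\C^3$. We do not know whether every line bundle over every smooth affine curve occurs for this source.
\end{remark}

\section{Irreducible components}\label{sec6}

The hypersurfaces excluded above do appear inside larger non-properness sets. In fact, uniruledness is the only restriction on a component.

\begin{theorem}\label{components}
Let $m\ge n\ge2$, and let $S\subset\C^m$ be an algebraic set of pure dimension $n-1$. Then $S$ is a union of irreducible components of $S_f$, for some generically finite map $f:\C^n\to\C^m$, if and only if $S$ is $\C$-uniruled.
\end{theorem}

\begin{proof}
Necessity is Theorem \ref{jelonek}. Conversely, for each component $S_i$ of $S$ choose a dominant map $\phi_i:W_i\times\C\to S_i$, where $W_i$ is irreducible of dimension $n-2$. Each $W_i$ is birational to an irreducible hypersurface $V_i\subset\C^{n-1}$. After translations we may assume that the $V_i$ are distinct. Let $h$ be a reduced equation of $V=\bigcup V_i$.

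The coefficients of $\phi_i$ with respect to the second variable are rational functions on $V_i$. The total quotient ring of $\C[V]$ is the product of the fields $\C(V_i)$. So there are a polynomial $q(x)$, vanishing identically on no $V_i$, and a polynomial map $\Phi:\C^{n-1}\times\C\to\C^m$, such that
$$\Phi(x,t)/q(x)=\phi_i(x,t)$$
for general $x\in V_i$ and all $t$. On $\C^{n-1}\times\C$, with coordinates $(x,y)$, put
$$u=y\,h(x),\qquad t=y\,\big(q(x)u-1\big),$$
$$f=u\,\Phi(x,t)+\lambda\,h(x)\,(x,u,0,\dots,0),\qquad\lambda\in\C.$$

The Jacobian of the map $(x,y)\mapsto(h(x)x,\,h(x)^2y)$ equals
$$h^{n}\Big(h+\sum_j x_j\frac{\partial h}{\partial x_j}\Big),$$
which is not zero. It is the coefficient of $\lambda^n$ in the Jacobian of the first $n$ components of $f$. So $f$ is generically finite for all but finitely many $\lambda$. Fix such a $\lambda$.

Let $x_0\in V_i$ be a general point, and let $t_0\in\C$. The function $qh$ is non-constant and vanishes at $x_0$. By the open mapping theorem, for large integers $k$ there are points $x_k\to x_0$ with
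$$q(x_k)h(x_k)=\frac{1+t_0/k}{k}.$$
At the point $(x_k,k)$ we have $q(x_k)u=1+t_0/k$ and $t=t_0$. Hence $u\to1/q(x_0)$ and $h(x_k)\to0$, and so
$$f(x_k,k)\to\Phi(x_0,t_0)/q(x_0)=\phi_i(x_0,t_0).$$
Thus $S_f$ contains a dense subset of each $S_i$. As $S_f$ is closed and of pure dimension $n-1$, each $S_i$ is one of its components.
\end{proof}

\section{An application to Keller maps}\label{sec7}

Non-invertible Keller maps of $\C^3$ exist, by the counterexample of Alp\"oge to the Jacobian Conjecture (see \cite{gao}). Nollet and Xavier \cite{nx} showed that the complement of the non-properness set of such a map has a non-abelian fundamental group. The Nollet--Xavier Conjecture, as stated in \cite{jel20}, says that this set is never a smooth connected hypersurface; see \cite{ntx} for a partial result.

The preprint \cite{jel20} announces a proof of this conjecture. We could not verify its last step, and we do not use that claim. The description of the covering over $S_F$ in the proof below does follow the first part of \cite{jel20}.

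\begin{theorem}\label{keller}
Let $F:\C^3\to\C^3$ be a Keller map such that $S_F$ is non-empty and smooth. Then some connected component of $S_F$ is isomorphic to $\C^2$. If $S_F$ is connected, then it is a plane whose complement has a non-abelian fundamental group, and $F$ is bijective over it.
\end{theorem}

\begin{proof}
Let $\mu$ be the generic degree of $F$. By Zariski's Main Theorem, $F$ extends to a finite map $G:Y\to\C^3$, where $Y$ is normal and contains the source $X=\C^3$ as a dense open subset. Since $X$ is affine, $Y\setminus X$ has pure codimension one. By (S1) its image is $S_F$. We have $\mu\ge2$. Otherwise $G$ would be an isomorphism, and an equation of $S_F$ would be a non-constant unit on $X$.

The map $G$ is a covering outside the smooth hypersurface $S_F$, and $Y$ is normal. So near each point of $G^{-1}(S_F)$ it has the form $(z_1,z_2,z_3)\mapsto(z_1^e,z_2,z_3)$. Thus $G^{-1}(S_F)$ is smooth and is a covering of $S_F$, and $Y\setminus X$ is a union of its connected components. Hence, for each connected component $S_i$ of $S_F$, the map $F^{-1}(S_i)\to S_i$ is a covering of some degree $k_i<\mu$.

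Computing the Euler characteristic of $X$ we get
$$1=\mu\Big(1-\sum_i\chi(S_i)\Big)+\sum_i k_i\,\chi(S_i),$$
that is,
\begin{equation}\label{euler}
\sum_i(\mu-k_i)\,\chi(S_i)=\mu-1>0.
\end{equation}
So $\chi(S_i)>0$ for some $i$. By Theorem \ref{surf}, $S_i$ is a line bundle over a smooth affine curve with positive Euler characteristic. This curve is $\C$, and therefore $S_i\cong\C^2$.

If $S_F$ is connected, then \eqref{euler} gives $k_1=1$. Hence the monodromy of a meridian of $S_F$ fixes a sheet. If $\pi_1(\C^3\setminus S_F)$ were abelian, it would be generated by this meridian. This is impossible, because the group acts transitively on $\mu\ge2$ sheets.
\end{proof}

The Abhyankar--Sathaye Conjecture in dimension three, which is open, says that every closed surface in $\C^3$ isomorphic to $\C^2$ becomes a linear plane after a polynomial automorphism. The complement of such a surface would have fundamental group $\Z$.

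\begin{corollary}
In dimension three, the Abhyankar--Sathaye Conjecture implies the Nollet--Xavier Conjecture.
\end{corollary}

\end{document}
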